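\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cube}{\mathcal{Q}}
\newcommand{\nm}[1]{\big\Vert\, #1 \,\big\Vert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{A short proof of global stability for wave equations\\ with variable coefficient null forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anderson and Zbarsky showed that the trivial solution is globally stable for systems of quasilinear wave equations in $\R^{3+1}$ whose null forms have coefficients that are merely bounded in $C^N$. We give a short proof of their theorem. In the bootstrap argument, the good derivatives are controlled only in $L^2$, by the conformal energy. Pointwise decay then follows from Kirchhoff's formula and one application of Young's inequality.
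\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns small solutions of wave equations whose quadratic terms are null forms at each point of spacetime, but which vary from point to point and need not settle down at infinity. The model is
\begin{equation}\label{eq:model}
\Box\phi=-\partial_t^2\phi+\Delta\phi=f(t,x)\,m(d\phi,d\phi)
\end{equation}
on Minkowski space $(\R^{3+1},m)$, where all we know about $f$ is that it is bounded together with many derivatives. We shall give a new proof of the following result of Anderson--Zbarsky \cite{AZ}.

\begin{theorem}\label{thm:rough}
Small and regular data supported in the unit ball give rise to global solutions of \eqref{eq:model}. These solutions remain small and decay like $t^{-1}$.
\end{theorem}

The full statement is Theorem~\ref{thm:main} in Section~\ref{sec:thm}. It covers quasilinear systems with higher order terms, and we write out the proof in that generality. We first discuss earlier work (Section~\ref{sec:background}), the obstacles (Section~\ref{sec:difficulties}), and the way around them (Section~\ref{sec:overview}).

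\subsection{Background and previous results}\label{sec:background}

In three space dimensions, quadratic terms can make small solutions blow up, as shown by John \cite{John81}. Klainerman \cite{Kl} and Christodoulou \cite{Ch} proved that null forms with constant coefficients cannot. Klainerman's proof commutes the equation many times with rotations, boosts, and scaling. Several later proofs need fewer symmetries, such as those of Katayama--Kubo \cite{KK}, Facci--Metcalfe \cite{FM}, and Zhang--Zhou \cite{ZZ}. These still propagate regularity with respect to rotations, which the coefficient in \eqref{eq:model} does not have uniformly.

The only earlier proof of Theorem~\ref{thm:rough} that we know is the one in \cite{AZ}. There, pointwise bounds for both generic and good derivatives are obtained by testing the solution against auxiliary free waves. The error integrals are estimated region by region, using the $r^p$ estimates of Dafermos--Rodnianski \cite{DR} and the geometry of intersecting light cones. We keep three ideas from \cite{AZ}: translations preserve the null structure, the solution decays faster away from the light cone in $L^2$ than pointwise, and lost derivatives can be regained by interpolating with a very high norm.

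Our linear tools are classical. The conformal multiplier is due to Morawetz \cite{Mor} and was applied to null forms in \cite{Kl}; see Zhao \cite{Zhao} for uniform bounds on the conformal energy when the coefficients are constant. We combine it with the ghost weight of Alinhac \cite{Al}. Related estimates include the conformal inequality on hyperboloids of Ma--Huang \cite{MH}, the weighted conformal estimate of Dong--Li--Yuan \cite{DLY}, and the ghost weight estimate with a decaying time weight in Dong \cite{Dong}. Estimating Kirchhoff's formula through a radial majorant goes back to John \cite{John79}. Our contribution is the observation that these tools close a bootstrap argument for \eqref{eq:model}, by way of inequality \eqref{eq:ovyoung} below.

\subsection{Main difficulties}\label{sec:difficulties}

Let $F$ be the nonlinearity, let $u=t-|x|$, and let $\Gamma$ stand for the boosts and the scaling vector field. Since $\Gamma f$ can be as large as $t$, commuting with $\Gamma$ costs a full power of $t$. The conformal energy controls $\Vert\Gamma\phi\Vert_{L^2}$ without any commutation, but its usual form requires $\Vert tF\Vert_{L^2}$ to be integrable in time. Likewise, the usual dispersive estimate gives $t^{-1}$ decay only if $\Vert F\Vert_{L^1}$ is integrable in time. Both norms are expected to be of size $t^{-1}$. Both estimates also lose derivatives in our setting, so we need to gain a power of $t$ in each.

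\subsection{Proof overview}\label{sec:overview}

We ignore derivative counts and arbitrarily small powers of $t$ for the moment, and we work where $1\le u\le t$. The bounds we propagate are
\[
\Vert\Gamma\phi(t)\Vert_{L^2}\lesssim\epsilon,\qquad |\phi|+|\partial\phi|\lesssim\epsilon\,t^{-1}u^{-1/4}.
\]
The null condition gives $|F|\lesssim t^{-1}|\Gamma\phi||\partial\phi|$, and we always have $|\partial\phi|\lesssim u^{-1}|\Gamma\phi|$. Hence
\begin{equation}\label{eq:ovmin}
|F|\lesssim t^{-1}|\Gamma\phi|\,\min\big(\epsilon\,t^{-1}u^{-1/4},\ u^{-1}|\Gamma\phi|\big).
\end{equation}

With a ghost weight, the conformal energy is bounded as soon as $tu^{1/2}F\in L^2_{t,x}$. The first entry of the minimum gives $\Vert tu^{1/2}F\Vert_{L^2_x}\lesssim\epsilon^2t^{-3/4}$, which is more than enough.

For pointwise decay we take a geometric mean of the two entries. Young's inequality then gives
\begin{equation}\label{eq:ovyoung}
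|F|\lesssim t^{-4/3}|\Gamma\phi|^2+\epsilon^2\,t^{-7/3}u^{-3/2}.
\end{equation}
The first term has an $L^1_x$ norm which is integrable in time, and the second is an explicit radial function. Each contributes $O(\epsilon^2t^{-1})$ to Kirchhoff's formula, even after multiplication by $t^{1/4}$. The strong Huygens principle turns this extra factor into the decay $u^{-1/4}$.

Finally, $t^{-1}$ decay keeps the growth of the top order energy slow. The powers of $t$ left over in the two steps above then pay for the lost derivatives by interpolation. Improved pointwise decay of good derivatives, which takes most of the work in \cite{AZ}, plays no part in the bootstrap argument. We deduce a version of it afterwards.

Sections~\ref{sec:notation} to \ref{sec:null} contain the notation, the precise statement, and the algebra of null forms. Sections~\ref{sec:decay} and \ref{sec:energy} prove the three linear estimates we need, and Section~\ref{sec:proof} proves the theorem. We quote only local well-posedness, Kirchhoff's formula, and Sobolev embedding and interpolation.

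\section{Notation and coordinates}\label{sec:notation}

We write $r=|x|$, $\omega=x/r$, $u=t-r$, and $v=t+r$. Greek tensor indices run from $0$ to $3$, repeated indices are summed, and $\partial=(\partial_t,\nabla)$. The norm of $L^2(\R^3)$ at a fixed time is $\Vert\cdot\Vert$. Constants in $\lesssim$ and $\approx$ depend only on the equation and on the regularity index $N\ge600$. We fix
\[
\delta=\tfrac1{36},\qquad k=N-288,\qquad\text{so that}\quad k\ge\tfrac N2+2 .
\]

Our class of equations is invariant under translation and reflection in time. We may therefore pose the data at $t=2$ and solve to the future. The solution is then supported in
\[
\D=\{t\ge2,\ u\ge1\},\qquad\text{where}\quad 1\le u\le t\le v\le2t .
\]
All pointwise inequalities are understood to hold in $\D$.

We shall use the vector fields
\[
L=\partial_t+\partial_r,\quad \Lb=\partial_t-\partial_r,\quad \db_i=\partial_i+\omega_i\partial_t,\quad S=t\partial_t+r\partial_r,\quad B_i=t\partial_i+x_i\partial_t .
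\]
The $\db_i$ are the \emph{good derivatives}. They satisfy $|\db\psi|^2=|L\psi|^2+r^{-2}|\nabla_\omega\psi|^2$, where $\nabla_\omega$ is the gradient on the unit sphere. We set $\Gamma=(S,B_1,B_2,B_3)$ and recall that $\Box S=(S+2)\Box$ and $\Box B_i=B_i\Box$.

For a scalar or vector valued function, let $|\psi|_j=\sum_{|\alpha|\le j}|\partial^\alpha\psi|$. This defines $|\partial\psi|_j$ and $|\Gamma\psi|_j$ as well. For good derivatives we instead set $|\db\psi|_j=\sum_{|\alpha|\le j}|\db\partial^\alpha\psi|$. Then
\begin{equation}\label{eq:frame}
|\Gamma\psi|_j\approx\sum_{|\alpha|\le j}|\Gamma\partial^\alpha\psi|\approx t\,|\db\psi|_j+u\,|\partial\psi|_j .
\end{equation}
For $j=0$, this follows from the identities
\[
S=u\partial_t+x^i\db_i,\qquad B_i=t\db_i-\omega_iu\partial_t,\qquad uv\,\partial_t=tS-x^iB_i .
\]
The general case follows by induction, since $u\ge1$ and $|[\partial^\alpha,\Gamma]\psi|\lesssim|\partial\psi|_{|\alpha|-1}$.

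\section{Main Theorem}\label{sec:thm}

We consider the following system for $\phi=(\phi^1,\dots,\phi^n)$:
\begin{equation}\label{eq:main}
\begin{gathered}
\Box\phi^I=F^I:=(Q_2)^{I\,\mu\nu}_{JK}\,\partial_\mu\phi^J\partial_\nu\phi^K+(Q_3)^{I\,\mu\nu\lambda}_{JK}\,\partial_\mu\partial_\nu\phi^J\partial_\lambda\phi^K+R^I(\partial\phi,\partial^2\phi),\\
(\phi,\partial_t\phi)|_{t=2}=(\phi_0,\phi_1).
\end{gathered}
\end{equation}
Here $R$ is a polynomial all of whose terms have degree at least three. The coefficients of $Q_2$, $Q_3$, and $R$ are functions of $(t,x)$.

\begin{definition}[\cite{AZ}]
The nonlinearity $F$ is admissible with regularity $N$ if all of its coefficients have finite $C^N(\R^{3+1})$ norm, and if
\[
(Q_2)^{I\,\mu\nu}_{JK}(t,x)\,\xi_\mu\xi_\nu=0,\qquad (Q_3)^{I\,\mu\nu\lambda}_{JK}(t,x)\,\xi_\mu\xi_\nu\xi_\lambda=0
\]
for all $I,J,K$, all $(t,x)$, and all null covectors $\xi$.
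\end{definition}

Let $h^{\mu\nu}=h^{\nu\mu}$ be the $n\times n$ matrices with entries $\partial F^I/\partial(\partial_\mu\partial_\nu\phi^J)$. We adopt the usual convention that, in a system of quasilinear wave equations, \emph{the matrices $h^{\mu\nu}$ are symmetric}. This is automatic for scalar equations and for semilinear systems. It is not written out in \cite{AZ}, but we show below that some such hyperbolicity condition has to be understood there too.

\begin{theorem}\label{thm:main}
Let $N\ge600$, and let $F$ be admissible with regularity $N$. There is an $\epsilon_0>0$ with the following property. If $(\phi_0,\phi_1)$ is supported in the unit ball and $\Vert\phi_0\Vert_{H^{N+1}}+\Vert\phi_1\Vert_{H^N}\le\epsilon<\epsilon_0$, then \eqref{eq:main} has a global solution, and:
\begin{enumerate}
\item The solution remains small: $\nm{|\partial\phi|_{N-1}}+\nm{|\Gamma\phi|_k}\lesssim\epsilon$ and $\nm{|\partial\phi|_N}\lesssim\epsilon\,t^\delta$.
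\item The solution decays: $|\phi|_k\lesssim\epsilon\,t^{-1}u^{-1/4}$ and $|\db\phi|_k\lesssim\epsilon\,t^{-5/4}$.
\item The solution scatters: $\Vert\partial(\phi-\phi_+)(t)\Vert_{H^{N-1}}\to0$ as $t\to\infty$, for some $\phi_+$ with $\Box\phi_+=0$.
\end{enumerate}
In particular, the trivial solution is globally asymptotically stable. If the system is semilinear, then $N-1$ may be replaced by $N$ in the first and third statements.
\end{theorem}

This contains \cite[Theorem~2]{AZ}, which asserts global asymptotic stability without specifying norms or rates for the solution. The proof there is written out for \eqref{eq:model}. For that equation it bounds the top order energy uniformly, as we do. It also yields the sharper rates $t^{-1}u^{-1+\eta}$ and $t^{-2}u^{\eta}$, with $\eta>0$ small, which we neither need nor recover. In the quasilinear case, the top order energy identity contains the term $(\partial_\mu Q_3^{\mu\nu\lambda})\,\partial_\lambda\phi\,\partial_\nu\partial^\alpha\phi\,\partial_t\partial^\alpha\phi$. This term has no null structure in general, which is why we allow slow growth at that one order.

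To see that hyperbolicity must be assumed, take a real unknown $\chi$ and a complex unknown $z$ solving
\[
\Box\chi=0,\qquad \Box z=i\,m(d\partial_tz,d\chi).
\]
The nonlinearity is admissible. Choose data with $z|_{t=2}=0$ and with $\chi=\eta(t-2)$ near the point $(2,0)$, where $\eta\neq0$ is small. Near this point $z$ solves the elliptic equation $(1-i\eta)\partial_t^2z=\Delta z$, and so does its odd extension across $t=2$. Hence there is not even a local solution unless $\partial_tz|_{t=2}$ is analytic near the origin.

For symmetric systems we have the standard local theory; see \cite{Kato,HKM} and \cite[Section~6.4]{Ho}. When $R$ is not affine in $\partial^2\phi$, it is applied to the once differentiated system.

\begin{proposition}[Local well-posedness]\label{prop:local}
There is a $c_0>0$ such that, for small $\epsilon$, the problem \eqref{eq:main} has a unique maximal solution with $\partial^\alpha\phi\in C([2,T_*);L^2)$ for $|\alpha|\le N+1$ and with $|\partial\phi|_1<c_0$. It is supported in $\D$. We have $T_*>3$, and $\nm{|\phi|_{N+1}}\lesssim\epsilon$ for $t\le3$. If $T_*<\infty$, then either $\nm{|\partial\phi|_N}$ is unbounded on $[2,T_*)$ or $\sup|\partial\phi|_1=c_0$.
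\end{proposition}

\section{Properties of the generalized null forms}\label{sec:null}

The next lemma contains everything we use about the derivatives of $F$.

\begin{lemma}\label{lem:null}
Suppose that $|\phi|_k\le1$.
\begin{enumerate}
\item We have $|h|_1\lesssim|\phi|_k$, and for $|\alpha|\le N$,
\begin{equation}\label{eq:top}
|\partial^\alpha F-h^{\mu\nu}\partial_\mu\partial_\nu\partial^\alpha\phi|\lesssim|\phi|_k\,|\partial\phi|_N .
\end{equation}
\item For $j\le N-1$,
\begin{equation}\label{eq:null}
|F|_j\lesssim|\partial\phi|_{k-1}\,|\db\phi|_{j+1}+\big(|\db\phi|_{k-1}+|\partial\phi|_{k-1}^2\big)\,|\partial\phi|_{j+1}.
\end{equation}
For semilinear systems this holds for $j\le N$, with $j$ in place of $j+1$ on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $h$ holds because $h$ is a polynomial in $(\partial\phi,\partial^2\phi)$ with no constant term. By the Leibniz rule, each term of $\partial^\alpha F$ is a bounded coefficient times at least two factors $\partial^\beta\phi^J$ with $1\le|\beta|\le|\alpha|+2$. In the semilinear case, $|\beta|\le|\alpha|+1$. All factors but one have order at most $N/2+2\le k$, so they are bounded by $|\partial\phi|_{k-1}$. A factor of order $N+2$ appears only when $|\alpha|=N$ and every derivative falls on the same copy of $\partial^2\phi$. Those terms add up to $h^{\mu\nu}\partial_\mu\partial_\nu\partial^\alpha\phi$. This proves \eqref{eq:top}, and it shows that $R$ contributes $O(|\partial\phi|_{k-1}^2|\partial\phi|_{j+1})$ to \eqref{eq:null}.

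It remains to treat the quadratic terms in \eqref{eq:null}. Differentiating the null condition in $(t,x)$ with $\xi$ fixed shows that all derivatives of $Q_2$ and $Q_3$ satisfy it too. The covector $\ell=du=(1,-\omega)$ is null, and the definition of $\db$ gives
\[
\partial_\mu\psi=\ell_\mu\partial_t\psi+O(|\db\psi|),\qquad \partial_\mu\partial_\nu\psi=\ell_\mu\ell_\nu\partial_t^2\psi+O(|\db\partial\psi|).
\]
We substitute these into both factors of a quadratic term. The part in which every index is contracted with $\ell$ vanishes. In every other part one of the two factors carries a good derivative, and \eqref{eq:null} follows.
\end{proof}

\section{Proving decay using the fundamental solution}\label{sec:decay}

In this section and the next, functions are defined for $2\le t\le T$, and constants are independent of $T$. Let
\[
\W[G](t,x)=\frac1{4\pi}\int_2^t\frac{1}{t-s}\int_{|y-x|=t-s}G(s,y)\,d\sigma(y)\,ds .
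\]
If $\psi$ is $C^2$ and supported in $\D$, then Kirchhoff's formula gives
\begin{equation}\label{eq:kirchhoff}
|\psi|\lesssim t^{-1}\mathbf 1_{u\le3}\,\sup_{t=2}|\psi|_1+\W\big[|\Box\psi|\big].
\end{equation}
The first term bounds the free wave with the same data, which are supported in the unit ball. We now estimate $\W$ on the two kinds of term that appear in \eqref{eq:ovyoung}.

\begin{proposition}\label{prop:decay}
Let $M>0$, and let $a$ be a function such that
\begin{equation}\label{eq:spheres}
\int_{|y-x|=\rho}a(s,y)^2\,d\sigma(y)\lesssim M^2\min(1,\rho^2)\qquad\text{for all }s,\ x,\ \rho .
\end{equation}
If $G$ is continuous, is supported in $\D$, and satisfies
\[
0\le G\lesssim t^{-1-\delta}a^2+M^2\,t^{-2-\delta}u^{-3/2},
\]
then $\W[G]\lesssim M^2t^{-1}$ in $\D$.
\end{proposition}

\begin{proof}
By continuity we may assume that $r>0$. By \eqref{eq:spheres}, the first term contributes at most a constant times
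\[
M^2\int_2^t\frac{s^{-1-\delta}}{1+t-s}\,ds\lesssim M^2\big(t^{-1}+t^{-1-\delta}\log t\big)\lesssim M^2t^{-1},
\]
where we have split the integral at $s=t/2$.

The second term is radial, so we can use the formula
\[
\int_{|y-x|=\rho}g(|y|)\,d\sigma(y)=\frac{2\pi\rho}{r}\int_{|r-\rho|}^{r+\rho}r'g(r')\,dr'
\]
with $\rho=t-s$. We change variables to $u'=s-r'$ and $v'=s+r'$. On the part of the domain of integration lying in $\D$, we have $u'\ge1$, $u\le v'\le v$, and $r'\le s\approx v'$. The contribution is thus at most a constant times
\[
\frac{M^2}{r}\int_u^v(v')^{-1-\delta}\,dv'\int_1^\infty(u')^{-3/2}\,du' .
\]
The integral in $v'$ is always $O(1)$, which suffices when $r\ge t/2$. When $r\le t/2$, it is at most $2r/u\le4r/t$.
\end{proof}

\section{Weighted energy estimates}\label{sec:energy}

\subsection{The conformal energy}

\begin{proposition}\label{prop:conformal}
If $\psi$ is $C^2$ and supported in $\D$, then
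\[
\sup_{2\le t\le T}\Vert\Gamma\psi\Vert^2\lesssim\sup_{t=2}|\psi|_1^2+\int_2^T\!\!\int t^{2+2\delta}\,u\,|\Box\psi|^2\,dx\,dt .
\]
\end{proposition}

\begin{proof}
We may take $\psi$ to be scalar. Let $\Psi=r\psi$, so that $L\Lb\Psi-r^{-2}\Delta_\omega\Psi=-r\Box\psi$. Set $K_0=v^2L+u^2\Lb$ and
\[
E_+=\int_{S^2}v^2(L\Psi)^2+u^2|\nabla_\omega\psi|^2\,d\omega,\qquad E_-=\int_{S^2}u^2(\Lb\Psi)^2+v^2|\nabla_\omega\psi|^2\,d\omega .
\]
We have $Lu=\Lb v=0$ and $Lv=\Lb u=2$, and hence $L(v^2r^{-2})+\Lb(u^2r^{-2})=0$. Multiplying the equation by $2K_0\Psi$ and integrating over $S^2$ therefore gives
\[
\Lb E_++LE_-=-2\int_{S^2}r\,\Box\psi\,K_0\Psi\,d\omega .
\]
We insert the weight $w=1+(uv)^{-\delta}$, which lies in $[1,2]$. This yields
\begin{align*}
\Lb(wE_+)+L(wE_-)&=-2w\int_{S^2}r\,\Box\psi\,(v^2L\Psi+u^2\Lb\Psi)\,d\omega-2\delta(uv)^{-\delta}\Big(\frac{E_+}{u}+\frac{E_-}{v}\Big)\\
&\le\frac2\delta\,(uv)^\delta(uv^2+u^2v)\int_{S^2}r^2|\Box\psi|^2\,d\omega,
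\end{align*}
by Young's inequality. The coefficient in the last line is $O(t^{2+2\delta}u)$. We integrate in $r$ and $t$. There is no boundary term on the axis, because $E_+=E_-$ there. Thus $E(t)=\int_0^\infty(E_++E_-)\,dr$ is bounded by the right hand side of the proposition.

It remains to show that $\Vert\Gamma\psi\Vert^2\lesssim E$. We integrate the identity $\partial_r(ur\psi^2)=2u\psi\,\partial_r\Psi-t\psi^2$ in $r$ and apply the Cauchy--Schwarz inequality. Since $2\partial_r=L-\Lb$, we get
\[
\iint t^2\psi^2\,dr\,d\omega\le4\iint u^2(\partial_r\Psi)^2\,dr\,d\omega\lesssim E .
\]
Now $rL\psi=L\Psi-\psi$ and $r\Lb\psi=\Lb\Psi+\psi$, so $\Vert t\db\psi\Vert^2+\Vert u\Lb\psi\Vert^2\lesssim E$. As $|\partial\psi|\lesssim|\db\psi|+|\Lb\psi|$, the claim follows from \eqref{eq:frame}.
\end{proof}

\subsection{The $\partial_t$ energy}

\begin{proposition}\label{prop:ghost}
There is a $\kappa>0$ such that the following holds. Let $h^{\mu\nu}=h^{\nu\mu}$ be symmetric $C^1$ matrices with $|h|_1\le\kappa/t$. Let $\psi$ be supported in $\D$, with $\partial\psi\in C([2,T];L^2)$ and $\Box\psi-h^{\mu\nu}\partial_\mu\partial_\nu\psi=G\in L^2$. Then, with $w=(tu)^{-\delta}$,
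\[
\sup_{2\le t\le T}\int w|\partial\psi|^2\,dx+\int_2^T\!\!\int w\Big(\frac{|\partial\psi|^2}{t}+\frac{|\db\psi|^2}{u}\Big)dx\,dt\lesssim\Vert\partial\psi(2)\Vert^2+\int_2^T\!\!\int w\,t\,|G|^2\,dx\,dt .
\]
\end{proposition}

\begin{proof}
By the usual Friedrichs mollification, we may compute as if $\psi$ were smooth. Let $g^{\mu\nu}=m^{\mu\nu}\mathrm{Id}-h^{\mu\nu}$ and $e=(1,0,0,0)$, and consider the energy current
\[
P^\mu=e^\mu\,\partial_\lambda\psi\cdot g^{\lambda\nu}\partial_\nu\psi-2\,\partial_t\psi\cdot g^{\mu\nu}\partial_\nu\psi .
\]
By the symmetry of $h$,
\[
\partial_\mu P^\mu=-2\,\partial_t\psi\cdot G-\partial_\mu\psi\cdot(\partial_th^{\mu\nu})\partial_\nu\psi+2\,\partial_t\psi\cdot(\partial_\mu h^{\mu\nu})\partial_\nu\psi .
\]
Up to errors of size $O(|h||\partial\psi|^2)$, we also have $P^0=|\partial\psi|^2$ and $P^\mu\partial_\mu u=|\db\psi|^2$. Since $u\ge1$, it follows that
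\[
\partial_\mu(wP^\mu)+\delta w\Big(\frac{|\partial\psi|^2}{t}+\frac{|\db\psi|^2}{u}\Big)\le2w|G||\partial\psi|+C\kappa\,w\,\frac{|\partial\psi|^2}{t}.
\]
We choose $\kappa$ so small that $C\kappa\le\delta/4$ and $P^0\approx|\partial\psi|^2$. We then use $2|G||\partial\psi|\le\frac{\delta}{4t}|\partial\psi|^2+\frac{4t}{\delta}|G|^2$ and integrate over spacetime.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Bootstrap assumptions}

Let $\phi$ be the solution given by Proposition~\ref{prop:local}, and set $M=\epsilon^{3/4}$. We suppose that $3\le T<T_*$ and that, for $2\le t\le T$,
\begin{align}
\nm{|\partial\phi|_N}&\le M\,t^\delta,\tag{B1}\label{B1}\\
\nm{|\Gamma\phi|_k}&\le M,\tag{B2}\label{B2}\\
|\phi|_k&\le M\,t^{-1}u^{-1/4}.\tag{B3}\label{B3}
\end{align}
For small $\epsilon$, these hold with $T=3$ by Proposition~\ref{prop:local} and Sobolev embedding. For the same reason, $|\phi|_{k+2}\lesssim\epsilon$ at $t=2$. We shall recover all three assumptions with $C\epsilon$ in place of $M$, where $C$ does not depend on $T$ or $\epsilon$.

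\subsection{A pointwise bound for the nonlinearity}

We first prove the precise form of \eqref{eq:ovmin}, in which $|\Gamma\phi|$ is replaced by a local average.

\begin{lemma}\label{lem:F}
There is a function $a\ge0$ which satisfies $\Vert a(t)\Vert\lesssim M$ and \eqref{eq:spheres}, and for which
\begin{equation}\label{eq:F}
|F|_{k+1}\lesssim t^{-1+2\delta}\,a\,\min\big(M\,t^{-1}u^{-1/4},\ u^{-1}a\big).
\end{equation}
\end{lemma}

\begin{proof}
Given $(t,x)$, let $t_0=\min(t,T-1)$. The unit cube $\cube=[t_0,t_0+1]\times(x+[0,1]^3)$ contains $(t,x)$ and lies in $[2,T]\times\R^3$. We define
\[
a(t,x)=\Vert b\Vert_{L^2(\cube)},\qquad\text{where}\quad b=|\Gamma\phi|_k+t^{-\delta}|\partial\phi|_N .
\]
By \eqref{B1} and \eqref{B2}, we have $\Vert b(t)\Vert\le2M$. Fubini's theorem then gives $\Vert a(t)\Vert\le2M$. It also gives \eqref{eq:spheres}, because a sphere of radius $\rho$ meets a unit cube of $\R^3$ in a set of area $O(\min(1,\rho^2))$.

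Sobolev embedding and interpolation on the four dimensional cube (see \cite[Theorems~4.12 and 5.2]{AF}) give
\begin{equation}\label{eq:interp}
|\psi|_3(t,x)\lesssim\Vert\psi\Vert_{H^6(\cube)}\lesssim\Vert\psi\Vert_{L^2(\cube)}^{47/48}\,\Vert\psi\Vert_{H^{288}(\cube)}^{1/48}\le t^\delta\Big(\Vert\psi\Vert_{L^2(\cube)}+t^{-4/3}\Vert\psi\Vert_{H^{288}(\cube)}\Big),
\end{equation}
where the last step uses $48\delta=4/3$. We apply this twice, with $|\alpha|\le k=N-288$.

First take $\psi=\partial^\alpha\Gamma\phi$. Since $|\Gamma\phi|_N\lesssim t|\partial\phi|_N$, the two norms on the right of \eqref{eq:interp} are $O(a)$ and $O(t^{1+\delta}a)$. Together with \eqref{eq:frame}, this shows that
\begin{equation}\label{eq:first}
u\,|\partial\phi|_{k+2}\lesssim|\Gamma\phi|_{k+2}\lesssim t^\delta a .
\end{equation}
Next take $\psi=\partial^\alpha\phi$. On $\cube\cap\D$, the functions $t$ and $u$ are comparable to their values at $(t,x)\in\D$. By \eqref{B3} and \eqref{B1}, the two norms are now $O(Mt^{-1}u^{-1/4})$ and $O(Mt^\delta)$. Since $t^{\delta-4/3}\le t^{-5/4}\le t^{-1}u^{-1/4}$, we obtain
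\begin{equation}\label{eq:second}
|\partial\phi|_{k+2}\lesssim t^\delta M\,t^{-1}u^{-1/4}.
\end{equation}

Finally, \eqref{B3} and \eqref{eq:frame} imply that $|\partial\phi|_{k-1}^2\lesssim t^{-1}|\Gamma\phi|_k$. Hence \eqref{eq:null} and \eqref{eq:frame} give
\[
|F|_{k+1}\lesssim t^{-1}\,|\Gamma\phi|_{k+2}\,|\partial\phi|_{k+2}.
\]
Inserting \eqref{eq:first} and \eqref{eq:second} proves \eqref{eq:F}.
\end{proof}

\subsection{Recovery of the energy bootstrap assumptions}

By Lemma~\ref{lem:null} and \eqref{B3}, Proposition~\ref{prop:ghost} applies to $\psi=\partial^\alpha\phi$ for each $|\alpha|\le N$, with $|G|\lesssim Mt^{-1}|\partial\phi|_N$. We sum over $\alpha$. The error term is $O(M^2)\iint w\,t^{-1}|\partial\phi|_N^2\,dx\,dt$, and the left hand side absorbs it when $\epsilon$ is small. Since $w\ge t^{-2\delta}$, we conclude that
\begin{equation}\label{eq:topenergy}
\sup_{2\le t\le T}t^{-2\delta}\nm{|\partial\phi|_N}^2+\int_2^T\!\!\int t^{-2\delta}\Big(\frac{|\partial\phi|_N^2}{t}+\frac{|\db\phi|_N^2}{u}\Big)dx\,dt\lesssim\epsilon^2 .
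\end{equation}
This recovers \eqref{B1}.

The first entry of the minimum in \eqref{eq:F} gives
\[
t^{2+2\delta}u\,|F|_k^2\lesssim M^2\,t^{-2+6\delta}u^{1/2}a^2\le M^2\,t^{-4/3}a^2 .
\]
The spacetime integral of the right hand side is $O(M^4)$. We apply Proposition~\ref{prop:conformal} to $\partial^\alpha\phi$ for $|\alpha|\le k$ and use \eqref{eq:frame}. The result is $\nm{|\Gamma\phi|_k}\lesssim\epsilon+M^2\lesssim\epsilon$, which recovers \eqref{B2}.

\subsection{Recovery of the pointwise bootstrap assumption}

We use $\min(p,q)\le p^{2/3}q^{1/3}$ in \eqref{eq:F}, followed by Young's inequality:
\begin{align*}
t^{-2\delta}|F|_{k+1}\lesssim M^{2/3}\,t^{-5/3}u^{-1/2}a^{4/3}&=\big(t^{-4/3}a^2\big)^{2/3}\big(M^2t^{-7/3}u^{-3/2}\big)^{1/3}\\
&\le t^{-4/3}a^2+M^2t^{-7/3}u^{-3/2}.
\end{align*}
Because $\frac14+2\delta=\frac13-\delta$, the function $G=t^{1/4}|F|_{k+1}$ satisfies the hypothesis of Proposition~\ref{prop:decay}. Therefore
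\begin{equation}\label{eq:WG}
\W[G]\lesssim M^2t^{-1}\le\epsilon\,t^{-1}.
\end{equation}
If $(s,y)\in\D$ lies on the backward light cone of $(t,x)$, then $2s\ge s+|y|\ge t-r=u$. Hence $\W[|F|_k]\lesssim u^{-1/4}\W[G]$. Applying \eqref{eq:kirchhoff} to $\partial^\alpha\phi$ for $|\alpha|\le k$, we get $|\phi|_k\lesssim\epsilon\,t^{-1}u^{-1/4}$. This recovers \eqref{B3}.

For small $\epsilon$ we have $C\epsilon\le M/2$. By continuity, \eqref{B1}--\eqref{B3} then hold on all of $[2,T_*)$, with $C\epsilon$ in place of $M$. They exclude both kinds of breakdown in Proposition~\ref{prop:local}, so $T_*=\infty$.

\subsection{Good derivatives, bounded energy, and scattering}

The remaining statements follow from what we have already shown. For $|\alpha|\le k$, the crude bound
\[
|\Box\Gamma\partial^\alpha\phi|\lesssim t\,|F|_{k+1}=t^{3/4}G,
\]
together with \eqref{eq:kirchhoff} and \eqref{eq:WG}, gives $|\Gamma\partial^\alpha\phi|\lesssim\epsilon\,t^{-1}+t^{3/4}\W[G]\lesssim\epsilon\,t^{-1/4}$. By \eqref{eq:frame}, we conclude that $|\db\phi|_k\lesssim\epsilon\,t^{-5/4}$.

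We now insert both pointwise bounds into \eqref{eq:null} and use $u\le t$:
\[
|F|_{N-1}\lesssim\epsilon\,t^{-1}u^{-1/4}|\db\phi|_N+\epsilon\,t^{-5/4}|\partial\phi|_N\le\epsilon\,t^{-3/4}\Big(\frac{|\db\phi|_N}{u^{1/2}}+\frac{|\partial\phi|_N}{t^{1/2}}\Big).
\]
The Cauchy--Schwarz inequality in $t$ and \eqref{eq:topenergy} then give
\[
\int_2^\infty\nm{|F|_{N-1}}\,dt\lesssim\epsilon^2\Big(\int_2^\infty t^{-3/2+2\delta}\,dt\Big)^{1/2}\lesssim\epsilon^2 .
\]
The ordinary energy inequality for $\Box$ yields $\nm{|\partial\phi|_{N-1}}\lesssim\epsilon$. Moreover, extending the integral in Duhamel's formula to $t=\infty$ defines a free wave $\phi_+$ with
\[
\Vert\partial(\phi-\phi_+)(t)\Vert_{H^{N-1}}\lesssim\int_t^\infty\Vert F(s)\Vert_{H^{N-1}}\,ds\to0 .
\]
For semilinear systems, Lemma~\ref{lem:null} gives the same bound for $|F|_N$, so both conclusions hold with $N$ in place of $N-1$. Theorem~\ref{thm:main} is proved. \qed

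\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier. \emph{Sobolev Spaces}, second edition. Academic Press, 2003.

\bibitem{Al} S.~Alinhac. The null condition for quasilinear wave equations in two space dimensions I. \emph{Invent. Math.}, 145:597--618, 2001.

\bibitem{AZ} J.~Anderson and S.~Zbarsky. Global stability for nonlinear wave equations satisfying a generalized null condition. \emph{Arch. Ration. Mech. Anal.}, 248, article 91, 2024. Our references are to the version arXiv:2212.01184.

\bibitem{Ch} D.~Christodoulou. Global solutions of nonlinear hyperbolic equations for small initial data. \emph{Comm. Pure Appl. Math.}, 39:267--282, 1986.

\bibitem{DR} M.~Dafermos and I.~Rodnianski. A new physical-space approach to decay for the wave equation with applications to black hole spacetimes. In \emph{XVIth International Congress on Mathematical Physics}, pages 421--432. World Scientific, 2010.

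\bibitem{Dong} S.~Dong. Global solution to the wave and Klein--Gordon system under null condition in dimension two. arXiv:2005.04767.

\bibitem{DLY} S.~Dong, K.~Li, and X.~Yuan. Global solution to the 3D Dirac--Klein--Gordon system with uniform energy bounds. \emph{Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem{FM} M.~Facci and J.~Metcalfe. Global existence for quasilinear wave equations satisfying the null condition. arXiv:2208.12659.

\bibitem{Ho} L.~H\"ormander. \emph{Lectures on Nonlinear Hyperbolic Differential Equations}. Springer, 1997.

\bibitem{HKM} T.~J.~R. Hughes, T.~Kato, and J.~E. Marsden. Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity. \emph{Arch. Ration. Mech. Anal.}, 63:273--294, 1977.

\bibitem{John79} F.~John. Blow-up of solutions of nonlinear wave equations in three space dimensions. \emph{Manuscripta Math.}, 28:235--268, 1979.

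\bibitem{John81} F.~John. Blow-up for quasi-linear wave equations in three space dimensions. \emph{Comm. Pure Appl. Math.}, 34:29--51, 1981.

\bibitem{KK} S.~Katayama and H.~Kubo. Decay estimates of a tangential derivative to the light cone for the wave equation and their application. arXiv:0706.4158.

\bibitem{Kato} T.~Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 58:181--205, 1975.

\bibitem{Kl} S.~Klainerman. The null condition and global existence to nonlinear wave equations. \emph{Lectures in Appl. Math.}, 23:293--326, 1986.

\bibitem{MH} Y.~Ma and H.~Huang. A conformal-type energy inequality on hyperboloids and its application to quasi-linear wave equation in $\R^{3+1}$. arXiv:1711.00498.

\bibitem{Mor} C.~S. Morawetz. The limiting amplitude principle. \emph{Comm. Pure Appl. Math.}, 15:349--361, 1962.

\bibitem{ZZ} Z.~Zhang and Y.~Zhou. Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition. arXiv:2608.29500.

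\bibitem{Zhao} J.~Zhao. Uniform boundedness of conformal energy for the 3D nonlinear wave equation. arXiv:2501.12103.

\end{thebibliography}

\end{document}
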